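# An elementary proof of the Allen–Wake theorem on modular analogs of character formulas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Allen and Wake showed that, in a nilpotent block with cyclic defect group, certain character formulas lift to short exact sequences of lattices. Their proof rests on the Broué–Puig structure theorem and on a commutativity theorem for modular Hecke algebras. We give a short proof from the definitions that quotes neither result. It also shows that their multiplicity-one and irreducibility hypotheses are unnecessary.

## 1. Introduction

Let $G$ be a finite group. Let $K$ be a $p$-adic field containing the $|G|$-th roots of unity, with valuation ring $\mathcal O$, uniformizer $\varpi$ and residue field $k$. Then $K$ and $k$ are splitting fields for all subgroups of $G$. All modules are finitely generated. For an $\mathcal O$-module $V$, write $V_K=V\otimes_{\mathcal O}K$ and $\bar V=V/\varpi V$.

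Fix a subgroup $H\le G$ and a character $\theta:H\to\mathcal O^\times$, and let $X=\operatorname{Ind}_H^G\theta$ be the induced $\mathcal OG$-lattice. For $s\in G$, put $H_s=H\cap s^{-1}Hs$ and $\theta^s(h)=\theta(shs^{-1})$ for $h\in H_s$. Consider the condition

$$\text{for no }s\in G\text{ is }\theta^{-1}\theta^s:H_s\to\mathcal O^\times\text{ nontrivial of }p\text{-power order.}\tag{$*$}$$

**Theorem.** *Let $e\in\mathcal OG$ be the idempotent of a nilpotent block with cyclic defect group, and assume $(*)$. Let $P$ be a projective $\mathcal OG$-module and $\pi$ a $KG$-module such that $eP_K\cong\pi\oplus eX_K$. Then there are a lattice $\tilde\pi$ in $\pi$ and an exact sequence of $\mathcal OG$-modules*

$$0\longrightarrow\tilde\pi\longrightarrow eP\longrightarrow eX\longrightarrow0 .$$

*In particular, $\hat H^j(G',\tilde\pi)\cong\hat H^{j-1}(G',eX)$ for every subgroup $G'\le G$ and every $j\in\mathbb Z$.*

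### Previous work

The main theorem of Allen and Wake [AW, Theorem 1.1] has the same conclusion under further hypotheses: $\pi$ is a simple module in the block, $X_K$ is multiplicity free, and $\pi=P_K-X_K$ as virtual representations. Applying $e$ to this equality shows that their theorem is a special case of the one above.

Their proof is the only one I know of. It reduces the problem to a bound on cosocle multiplicities, and quotes [AWZ, Proposition 2.2] for the commutativity of $\operatorname{End}_{kG}(\bar X)$. It then turns commutativity into the required bound using the structure theorem for nilpotent blocks [BP]; see also [Pu]. That theorem is the deep input. A direct substitute for it is sketched in [AW, Remark 3.4], but only for certain Deligne–Lusztig blocks. The later paper [LPW] also uses Broué–Puig theory for the nilpotent blocks of $\mathrm{PGL}_2$ over a prime field.

### What is new

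There are two simplifications.

1. The argument through commutativity and cosocles is replaced by one observation: *the smallest Jordan block of a nilpotent operator is a quotient of every other Jordan block* (§2). This also removes the extra hypotheses. We keep the double coset computation that underlies [AWZ, Proposition 2.2], and we give it in full.

2. The Broué–Puig theorem is no longer an input. We need only the following weak form of it, which §3 proves directly by counting characters.

**Proposition.** *If $e$ is the idempotent of a nilpotent block with cyclic defect group of order $n$, then $e\mathcal OG\cong M_d(R)$ for some $d$ and some commutative local $\mathcal O$-algebra $R$ with $\bar R\cong k[x]/(x^n)$.*

The statement of the Proposition is known. A reader who grants it, as [AW] does, needs only §2. The proof in §3 takes from block theory only the definitions and two formal properties of the Brauer map. It does not use Brauer's main theorems, the Green correspondence, source algebras or the theory of cyclic blocks. It adapts several classical ideas, which are credited at the end of §3.

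## 2. Proof of the Theorem

**Endomorphisms lift.** By Frobenius reciprocity, the endomorphisms of $X$ correspond to the functions $\phi:G\to\mathcal O$ satisfying

$$\phi(hgh')=\theta(h)\phi(g)\theta(h')\qquad(h,h'\in H).$$

Such a function is given by its values at representatives $s$ of $H\backslash G/H$. The value at $s$ is arbitrary if $\theta=\theta^s$ on $H_s$, and is zero otherwise. The same description holds for $\bar X$, compatibly with reduction.

Roots of unity congruent to $1$ modulo $\varpi$ have $p$-power order. So by $(*)$, the equality $\bar\theta=\bar\theta^s$ on $H_s$ implies $\theta=\theta^s$ on $H_s$. Thus every endomorphism of $\bar X$ lifts to $X$. The same then holds for the direct summand $eX$.

**Passage to $R$.** Identify $e\mathcal OG$ with $M_d(R)$ as in the Proposition. Multiplication by the matrix unit $E_{11}$ is an equivalence from $M_d(R)$-modules to $R$-modules. It takes $eP$ to a free module $R^m$, because $R$ is local. It takes $eX$ to an $R$-lattice $L$ such that $L_K$ is a quotient of $R_K^m$ and every endomorphism of $\bar L$ lifts to $L$. We show that $L$ is a quotient of $R^m$. We may assume $L\neq0$.

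**The smallest Jordan block.** Write

$$\bar L=V_1\oplus\dots\oplus V_r,\qquad V_j\cong k[x]/(x^{a_j}),\qquad 1\le a_1\le\dots\le a_r .$$

By Nakayama's lemma $L$ is generated by $r$ elements, so it suffices to prove $r\le m$.

Since $\operatorname{End}_R(L)/\varpi=\operatorname{End}_R(\bar L)$ and $\mathcal O$ is complete, the projection onto $V_1$ lifts to an idempotent $\varepsilon\in\operatorname{End}_R(L)$. The lattice $Y=\varepsilon L$ has $\bar Y=V_1$, so $Y\cong R/I$ for some ideal $I$.

For each $j$, choose a surjection $V_j\to V_1$. Extend it by zero to an endomorphism of $\bar L$, and lift that to $\phi_j\in\operatorname{End}_R(L)$. The map

$$(\varepsilon\phi_1,\dots,\varepsilon\phi_r):L\longrightarrow Y^r$$

is surjective modulo $\varpi$, hence surjective. So $Y_K^r$ is a quotient of $R_K^m$. It is killed by $I$, so it is a quotient of $(R/I)_K^m\cong Y_K^m$. Comparing dimensions gives $r\le m$.

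**Conclusion.** We have obtained a surjection $eP\to eX$. Its kernel $\tilde\pi$ is a lattice with $\tilde\pi_K\oplus eX_K\cong eP_K$, so $\tilde\pi_K\cong\pi$. The projective module $eP$ has zero Tate cohomology on every subgroup, and the long exact sequence gives the last assertion. ∎

## 3. Proof of the Proposition

Put $\Lambda=e\mathcal OG$. We construct a nilpotent central element $\bar t\in\bar\Lambda$ with $\bar t^{\,n-1}\ne0$, and show that the block has at most $n$ irreducible characters. Linear algebra does the rest.

### Definitions

Let $D=\langle u\rangle$ be a defect group, of order $n$, and put $C=C_G(D)$ and $N=N_G(D)$. For subgroups $U\le U'$ and an element $y$ of the group algebra that commutes with $U$, put

$$\operatorname{Tr}_U^{U'}(y)=\sum_{g\in U'/U}gyg^{-1}.$$

Let $(\mathcal OG)^D$ be the centralizer of $D$ in $\mathcal OG$. The Brauer map $\operatorname{Br}:(\mathcal OG)^D\to kC$ reduces coefficients modulo $\varpi$ and discards the terms outside $C$. We use the following standard facts [Th, §§11, 18].

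- The map $\operatorname{Br}$ is a ring homomorphism, and $\operatorname{Br}\circ\operatorname{Tr}_D^G=\operatorname{Tr}_D^N\circ\operatorname{Br}$. Both hold because nontrivial $D$-orbits have size divisible by $p$.
- To say that $D$ is a defect group means that $e\in\operatorname{Tr}_D^G\big((\mathcal OG)^D\big)$ and $\operatorname{Br}(e)\neq0$.

Choose a block idempotent $f$ of $kC$ with $f\operatorname{Br}(e)=f$, and let $S$ be its stabilizer in $N$. By the definition of a nilpotent block, $S/C$ is a $p$-group. This is our only use of nilpotency.

Put $A=fkC$. The centres $Z(A)$ and $Z(\bar\Lambda)$ are local algebras with residue field $k$, so each of their elements is a unit or is nilpotent. The element $v=u-1$ is central in $kC$, and $v^n=0$.

### Step 1. Averaging in the centralizer

**Claim.** *We have $S=C$. Moreover, there is an idempotent $i\in\mathcal OC$ with $\bar i\in A$ such that $c=\operatorname{Tr}_D^C(\bar i)$ is a unit of $Z(A)$ and $\operatorname{rank}_{\mathcal O}(i\mathcal OCi)\le n$.*

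We have $\operatorname{Br}(e)\in\operatorname{Tr}_D^N(kC)\subseteq\operatorname{Tr}_D^S(kC)$. Multiplying by $f$ gives $f=\operatorname{Tr}_D^S(a)$ for some $a\in A$. Thus $f$ is a sum of $[S:C]$ conjugates of $\operatorname{Tr}_D^C(a)\in Z(A)$, all with the same image in the residue field $k$. Hence $p\nmid[S:C]$. It follows that $S=C$ and

$$f=\operatorname{Tr}_D^C(a).\tag{1}$$

Maschke's argument now shows that $A/vA$ is semisimple. Indeed, $D$ acts trivially on any $A/vA$-module. If $\rho$ is a $k$-linear projection onto a submodule, then by (1) the map $\sum_{g\in C/D}g\,a\rho\,g^{-1}$ is a $C$-equivariant projection onto that submodule.

So $A/vA$ is a product of matrix algebras over $k$, and it is spanned by its primitive idempotents. Lift these to idempotents of $A$. Together with $vA$, the lifts span $A$. Since $\operatorname{Tr}_D^C(vA)$ consists of nilpotent elements, (1) shows that $\operatorname{Tr}_D^C(\bar i)$ is a unit of $Z(A)$ for one of the lifts $\bar i$. Lift it further to an idempotent $i\in\mathcal OC$.

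Finally, $\bar iA\bar i/v\bar iA\bar i\cong k$ and $v^n=0$. Hence $\operatorname{rank}(i\mathcal OCi)=\dim_k\bar iA\bar i\le n$.

### Step 2. Two central elements

For $y\in\mathcal OD$, put $z(y)=e\operatorname{Tr}_D^G(yi)\in Z(\Lambda)$. Let $t=z(u-1)$.

**Claim.** *The element $z(u)$ is a unit, and $\bar t$ is nilpotent with $\bar t^{\,n-1}\ne0$.*

The map $w\mapsto f\operatorname{Br}(w)$ is a unital ring homomorphism $Z(\Lambda)\to Z(A)$. It factors through $Z(\Lambda)/\varpi=Z(\bar\Lambda)$. Since $S=C$, conjugation by any element of $N\setminus C$ moves $A$ to a different block of $kC$. Therefore

$$f\operatorname{Br}(z(y))=f\operatorname{Tr}_C^N(\bar yc)=\bar yc .$$

The image $uc$ of $z(u)$ is a unit. So $z(u)$ is a unit modulo $\varpi$, and hence a unit.

The image $vc$ of $t$ is nilpotent, so $\bar t$ is nilpotent. As a direct summand of $kC$, the module $A$ is free over $kD=k[v]/(v^n)$. Hence $(vc)^{n-1}\ne0$, and so $\bar t^{\,n-1}\neq0$.

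### Step 3. Counting characters

**Claim.** *The block has at most $n$ irreducible characters.*

Let $\chi$ be an irreducible character of $G$, afforded by $W_\chi$, and put $d_\chi=\chi(ui)$. This is the trace of $u$ on $iW_\chi$, so it lies in $\mathbb Z[\zeta]$, where $\zeta\in K$ is a primitive $n$-th root of unity. If $\chi$ is in the block, the central unit $z(u)$ acts on $W_\chi$ by a nonzero scalar. Thus

$$[G:D]\,d_\chi=\chi(z(u))\neq0\qquad\text{for every }\chi\text{ in the block.}\tag{2}$$

We compute the trace of conjugation by $u$ on $i\mathcal OGi$ in two ways. First, $iKGi\cong\prod_\chi\operatorname{End}_K(iW_\chi)$, so the trace is $\sum_\chi\chi(ui)\chi(u^{-1}i)$. Second,

$$i\mathcal OGi=i\mathcal OCi\ \oplus\ i\,\mathcal O[G\setminus C]\,i .$$

Under conjugation by $D$, the module $\mathcal O[G\setminus C]$ is a direct sum of permutation modules $\mathcal O[D/Q]$ with $Q\ne D$. Each of these is indecomposable, being cyclic over the local ring $\mathcal OD$, and $u$ has trace zero on it. By the Krull–Schmidt theorem, $u$ also has trace zero on the direct summand $i\,\mathcal O[G\setminus C]\,i$. On $i\mathcal OCi$ it acts trivially.

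Comparing the two computations, for every embedding $\sigma:\mathbb Q(\zeta)\to\mathbb C$ we get

$$\sum_\chi|\sigma(d_\chi)|^2=\operatorname{rank}(i\mathcal OCi)\le n.\tag{3}$$

If $d_\chi\ne0$, then $\prod_\sigma|\sigma(d_\chi)|^2$ is a positive integer. By the inequality of arithmetic and geometric means, the average of $|\sigma(d_\chi)|^2$ over $\sigma$ is then at least $1$. Averaging (3) over $\sigma$ and using (2) proves the claim.

### Step 4. From the centre to the block

By Step 3, $\dim_kZ(\bar\Lambda)=\operatorname{rank}Z(\Lambda)\le n$. Together with Step 2, this gives

$$Z(\bar\Lambda)=k[\bar t\,]\cong k[x]/(x^n).\tag{4}$$

Call a linear form $\lambda$ on a $k$-algebra a *trace* if $\lambda(yy')=\lambda(y'y)$ for all $y,y'$. Let $\tau:kG\to k$ take the coefficient of the identity. Every linear form on $\bar\Lambda$ is $y\mapsto\tau(wy)$ for a unique $w\in\bar\Lambda$. It is a trace exactly when $w$ is central, and it vanishes on $\bar t\bar\Lambda$ exactly when $w\bar t=0$. So by (4), *the traces on $\Lambda/(\varpi,t)$ form a one-dimensional space.* We use this twice.

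First, $\varpi$ and $t$ lie in the Jacobson radical $J(\Lambda)$, and distinct simple factors of $\Lambda/J(\Lambda)$ give independent traces. So $\Lambda/J(\Lambda)$ is a single matrix algebra $M_d(k)$. Lifting matrix units gives $\Lambda\cong M_d(R)$, where $R$ is a local $\mathcal O$-algebra with maximal ideal $\mathfrak m$ and residue field $k$. We identify $Z(\Lambda)$ with $Z(R)$.

Second, the algebra $R'=R/(\varpi R+tR+\mathfrak m^2)$ is commutative, since it is the sum of $k$ and an ideal of square zero. Composing with the matrix trace embeds the dual space of $R'$ in the space of traces on $M_d(R')$, which is a quotient of $\Lambda/(\varpi,t)$. Hence $R'=k$.

Nakayama's lemma now gives $\mathfrak m=\varpi R+tR$, and then $R=\mathcal O[t]$. So $R$ is commutative, $R=Z(\Lambda)$, and $\bar R\cong k[x]/(x^n)$ by (4). ∎

### Sources of the ideas

Step 1 is the standard averaging argument behind Brauer's extended first main theorem and Higman's criterion. The construction of central elements with prescribed Brauer image in Step 2 follows Broué [Bro], and the resulting Loewy length of the centre is known from Okuyama [Ok]. The numbers $d_\chi$ are generalized decomposition numbers, and using them to bound the number of characters is Brauer's method [Bra]. Step 4 reproves the fact that a split algebra with a one-dimensional space of traces is a matrix algebra; see [KS], and compare [OT].

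## References

[AW] P. B. Allen and P. Wake, *Modular analogs of character formulas and minimal lifts of modular forms*, arXiv preprint, September 2025.

[AWZ] P. B. Allen, P. Wake and R. Zhang, correction (2025) to R. Zhang, *Modular Gelfand pairs and multiplicity-free representations*. Cited as described in [AW, §2.5].

[Bra] R. Brauer, *On blocks and sections in finite groups II*, Amer. J. Math. 90 (1968), 895–925.

[Bro] M. Broué, *Brauer coefficients of $p$-subgroups associated with a $p$-block of a finite group*, J. Algebra 56 (1979), 365–383.

[BP] M. Broué and L. Puig, *A Frobenius theorem for blocks*, Invent. Math. 56 (1980), 117–128.

[KS] S. Koshitani and T. Sakurai, *On theorems of Brauer–Nesbitt and Brandt for characterizations of small block algebras*, arXiv:1803.00025.

[LPW] J. Lang, R. Pollack and P. Wake, *Counting level-raising congruences using modular representation theory*, arXiv:2609.05144.

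[Ok] T. Okuyama, *On the radical of the center of a group algebra*, Hokkaido Math. J. 10 (1981), 406–408.

[OT] T. Okuyama and Y. Tsushima, *Local properties of $p$-block algebras of finite groups*, Osaka J. Math. 20 (1983), 33–41.

[Pu] L. Puig, *Nilpotent blocks and their source algebras*, Invent. Math. 93 (1988), 77–116.

[Th] J. Thévenaz, *$G$-Algebras and Modular Representation Theory*, Oxford University Press, 1995.
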